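# Minimal non-scattering solutions of the 4D Zakharov system without profile decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candy proved that if scattering fails below the ground state for the four-dimensional Zakharov system, then there is a minimal non-scattering solution whose orbit is precompact modulo translations. This is the first half of the proof of scattering recently completed by Candy and Nakanishi. We give a short proof of Candy's theorem. Profile decompositions and stability theory are replaced by the weak continuity of the radiation part of a solution. The refined bilinear estimates are replaced by one Morawetz identity on the light cone.

## 1. Introduction

Consider the Zakharov system on $\mathbb R\times\mathbb R^4$,
$$
i\partial_tu+\Delta u=\Re(V)u,\qquad i\partial_tV+|\nabla|V=-|\nabla||u|^2, \tag{1}
$$
with mass and energy
$$
\mathcal M(u)=\tfrac12\int|u|^2,\qquad \mathcal E(u,V)=\int\tfrac12|\nabla u|^2+\tfrac14|V|^2+\tfrac12\Re(V)|u|^2 .
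$$
Let $Q=(1+|x|^2/8)^{-1}$ and $\kappa=\|Q\|_{\dot H^1}$. Write $\|u\|_{D(I)}=\|u\|_{L^2(I;W^{1/2,4})}$. The *scattering conjecture* asserts that all data $(f,g)\in H^1\times L^2$ with
$$
4\mathcal E(f,g)<\kappa^2,\qquad \|g\|_2\le\kappa \tag{2}
$$
give a unique global solution with $\|u\|_{D(\mathbb R)}<\infty$.

Let $\Omega(E)$ be the set of solutions $(u,V)\in C(\mathbb R;H^1\times L^2)$ with $u\in L^2_{t,\rm loc}W^{1/2,4}_x$, $\mathcal E(u,V)\le E$ and $\|V\|_{L^\infty L^2}\le\kappa$. With $\sup\emptyset=0$, put
$$
L(M,E)=\sup\{\|u\|_{D(\mathbb R)}:(u,V)\in\Omega(E),\ \mathcal M(u)\le M\}.
$$
A pair $(M_c,E_c)\in(0,\infty)^2$ is a *mass/energy threshold* if $L(M_c,E_c)=\infty$ and $L(M_c-\eta,E_c)+L(M_c,E_c-\eta)<\infty$ for all $\eta>0$.

**Theorem 1** (Candy [1]). *Suppose that the scattering conjecture fails. Then there are a mass/energy threshold $(M_c,E_c)$ with $4E_c<\kappa^2$ and a solution $(\psi,\phi)\in\Omega(E_c)$ such that*
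$$
\mathcal M(\psi)=M_c,\qquad \mathcal E(\psi,\phi)=E_c,\qquad \|\psi\|_{D((-\infty,0])}=\|\psi\|_{D([0,\infty))}=\infty .
$$
*Moreover, for some $x:\mathbb R\to\mathbb R^4$, the set $\{(\psi,\phi)(t,\cdot+x(t)):t\in\mathbb R\}$ is precompact in $H^1\times L^2$.*

### Previous work

Guo and Nakanishi [5] proved the conjecture for radial data. Candy, Herr and Nakanishi developed the local theory [2] and proved global existence under (2) in [3]. Candy [1] then proved Theorem 1 by the Kenig–Merle method [7]. In addition to [2, 3], his proof requires:

- refined bilinear estimates for both equations, derived from two bilinear restriction theorems;
- a stability theory in a weak norm, and wave operators;
- linear and nonlinear profile decompositions, leading to a Palais–Smale condition;
- a continuity property of $L$, to produce the threshold.

In 2026 Candy and Nakanishi [4] proved the conjecture by excluding the solution in Theorem 1. Their argument takes Theorem 1 as an input, so it gives no independent proof of it, and we do not use it. To my knowledge, the proof in [1] is the only previous one.

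### What is new

We prove Theorem 1 without any of the four items above. There are three steps.

1. The norm $\|u\|_D$ is controlled by the amount of time during which $\|u(t)\|_3$ exceeds a fixed constant (§§3–4). Only the wave equation needs an improved estimate, and it comes from an integration by parts.
2. The weak limits $u^\pm$ of $e^{-it\Delta}u(t)$ depend weakly continuously on the solution (§5). By pigeonholing in time, any sequence with diverging $D$-norms has translates converging weakly to a nonzero solution with $u^+=u^-=0$.
3. Minimising $\mathcal M+\mathcal E$ over these non-radiating solutions gives both the threshold and the precompact solution (§6).

From [2, 3] we quote well-posedness, the uniform Strichartz estimate, and the two basic product estimates. All are also quoted in [1]. The uniform Strichartz estimate is a substantial result, proved in [3] using bilinear restriction, and global existence already rests on it. We make no other use of restriction theory beyond the free Strichartz estimates, and we use no result proved in [1].

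The principle that dispersed solutions of (1) scatter is from [1]. The radiation states $u^\pm$ were used by Tao [11] for the nonlinear Schrödinger equation. Taking weak limits of translates of a solution follows Martel and Merle [10]. Lemma 2 uses the Morawetz identity of Lin and Strauss [8] with a moving weight, and (14) is the non-vanishing inequality of Lions [9].

## 2. Notation and quoted results

Fix an even $\chi\in C_c^\infty(\mathbb R)$ supported in $[-2,2]$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_{\le\lambda}=\chi(|\nabla|/\lambda)$, $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda=2,4,\dots$ The spaces of [2, 3] have the norms
$$
\|u\|_{S^s}^2=\sum_\lambda\lambda^{2s}\Big(\|P_\lambda u\|_{L^\infty L^2}+\|P_\lambda u\|_{L^2L^4}+\lambda^{-1}\|(i\partial_t+\Delta)P_\lambda u\|_{L^2_{t,x}}\Big)^2,
$$
$$
\|F\|_{N^s}^2=\sum_\lambda\lambda^{2s}\Big(\big\|\chi\big(2^{16}\lambda^{-2}(i\partial_t+\Delta)\big)P_\lambda F\big\|_{L^2L^{4/3}}+\lambda^{-1}\|P_\lambda F\|_{L^2_{t,x}}\Big)^2 .
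$$
On an interval $I$ we use the restriction norms. The space $N^s$ serves only to link (B) and (C1) below.

Hölder's and Bernstein's inequalities, summed over $\lambda$, give on any interval and for dyadic $\Lambda\geq1$
$$
\|u\|_{D}+\|u\|_{L^\infty L^2}+\|u\|_{L^2L^4}+\|u\|_{L^3_{t,x}}\lesssim\|u\|_{S^{3/4}}, \tag{3}
$$
$$
\|u-P_{\le\Lambda}u\|_{S^{1/2}}+\|u-P_{\le\Lambda}u\|_{L^4_{t,x}}\lesssim\Lambda^{-1/4}\|u\|_{S^{3/4}} . \tag{4}
$$
For the $L^4_{t,x}$ norm, use $\|P_\lambda u\|_{L^4_{t,x}}^2\lesssim\lambda\|P_\lambda u\|_{L^\infty L^2}\|P_\lambda u\|_{L^2L^4}$.

We use the free Strichartz estimates [6] and the following published facts.

**(A) Well-posedness** ([3, Theorems 1.1 and 1.2], [2, Theorem 8.1]). Data satisfying (2) give a solution in $C(\mathbb R;H^1\times L^2)$ with $u\in L^2_{t,\rm loc}W^{1/2,4}_x$. It conserves mass and energy, satisfies $\|V(t)\|_2^2\le4\mathcal E(f,g)$, and has $u\in S^{3/4}(I)$ for every compact $I$. It is unique among solutions in $C(\mathbb R;H^{3/4}\times L^2)$ with $u\in L^2_{t,\rm loc}W^{1/2,4}_x$.

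**(B) Uniform Strichartz estimate** ([3, Theorem 6.1]). If $\|g\|_2\le B<\kappa$, $t_0\in I$ and $u\in S^{3/4}(I)$, then
$$
\|u\|_{S^{3/4}(I)}\lesssim_B\|u(t_0)\|_{H^{3/4}}+\big\|\big(i\partial_t+\Delta-\Re(e^{it|\nabla|}g)\big)u\big\|_{N^{3/4}(I)} .
$$

**(C) Product estimates** ([3, Theorem 3.1] and [2, Theorem 4.1], respectively). For compact $I$ and $s\in\{\frac12,\frac34\}$,
$$
\|\Re(R)u\|_{N^{3/4}(I)}\lesssim\big(\|R\|_{L^\infty(\mathbb R;L^2)}+\|(i\partial_t+|\nabla|)R\|_{L^2(\mathbb R;H^{-1})}\big)\|u\|_{S^{3/4}(I)}, \tag{C1}
$$
$$
\Big\|\int_Ie^{-it|\nabla|}|\nabla|(\overline{u_1}u_2)\,dt\Big\|_{H^{s-1/2}}\lesssim\|u_1\|_{S^s(I)}\|u_2\|_{S^s(I)} . \tag{C2}
$$

The sharp Sobolev inequality $\|f\|_4^2\le\kappa^{-1}\|\nabla f\|_2^2$ gives
$$
4\mathcal E(f,g)\ge\|g\|_2^2+2\big(1-\|g\|_2/\kappa\big)\|\nabla f\|_2^2 . \tag{5}
$$

From now on fix $M_0>0$ and $0<E_0<\kappa^2/4$, and let
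$$
\mathcal X=\{(u,V)\in\Omega(E_0):\mathcal M(u)\le M_0\}.
$$
Constants may depend on $M_0$ and $E_0$. The set $\mathcal X$ is invariant under space-time translations. By (5), its elements satisfy
$$
\|V(t)\|_2\le B:=2\sqrt{E_0}<\kappa,\qquad\|u(t)\|_{H^1}\lesssim1\qquad(t\in\mathbb R). \tag{6}
$$

## 3. A dispersed Schrödinger wave emits little sound

The first lemma improves the trivial bound $O(T)$ for an integral along the light cone.

**Lemma 2.** *Let $q$ be a Schwartz function on $\mathbb R$, let $T\ge8$, and let $J\subset[T,2T]$ be an interval. Suppose that $w$ has bounded spatial Fourier support, put $G=(i\partial_t+\Delta)w$, and assume that on $J$*
$$
\|w\|_{L^\infty H^1}+\|w\|_{L^2W^{1,4}}+\|G\|_{L^2L^{4/3}}\le1 .
$$
*Then*
$$
\Big|\int_J\int q''(|x|-t)\,|w|^2\,dx\,dt\Big|\lesssim_qT^{1/3}.
$$

*Proof.* We may assume that $q$ is real. Put $\ell=T^{1/3}$ and fix a sign $\pm$. Define $b$ by
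$$
b''(y)=\chi(y/\ell)\big(\|q\|_\infty\pm q(y)\big)\ge0,\qquad b(y)=0\ \text{ for }y\le-2\ell .
$$
Then $|b'|\lesssim\ell$, $|b''|+|b'''|\lesssim1$, and $b''''=\pm q''+O(\ell^{-2})$.

For $t\in J$ let $a(t,x)=b(|x|-t)$. Since $2\ell\le T/2$, this weight vanishes for $|x|\le T/2$, so it is smooth. With $b$ and $q$ evaluated at $|x|-t$,
$$
\frac{b'}{|x|}=O(\ell^{-2}),\qquad\Delta^2a=b''''+O(T^{-1})=\pm q''+O(\ell^{-2}). \tag{7}
$$

Let $\Theta(t)=\int a_t|w|^2+2\nabla a\cdot\Im(\bar w\nabla w)\,dx$, so that $|\Theta|\lesssim\ell$. The local conservation laws for mass and momentum give
$$
\Theta'=\int a_{tt}|w|^2+4\nabla a_t\cdot\Im(\bar w\nabla w)+4\sum_{j,k}a_{jk}\Re(\overline{\partial_jw}\,\partial_kw)-(\Delta^2a)|w|^2\,dx+e(t),
$$
where
$$
e(t)=\int2a_t\Im(\bar wG)+4\nabla a\cdot\Re(\bar G\nabla w)+2(\Delta a)\Re(\bar wG)\,dx .
$$
The bounded Fourier support justifies this computation. By Hölder's inequality, $\int_J|e|\lesssim\ell$.

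The first three terms of the integrand in $\Theta'$ add up to
$$
b''\,|2\partial_rw-iw|^2+\frac{4b'}{|x|}\big(|\nabla w|^2-|\partial_rw|^2\big).
$$
Since $b''\ge0$, (7) gives
$$
\mp\int q''(|x|-t)|w|^2\,dx\le\Theta'(t)+|e(t)|+C\ell^{-2}.
$$
Integrate over $J$, using $|J|\le\ell^3$, and take both signs. ∎

For a compact interval $I$, define
$$
r(u;I)=\sup_{J\subset I}\Big\|\int_Je^{-it|\nabla|}|\nabla||u|^2\,dt\Big\|_2+\|u\|_{L^4(I\times\mathbb R^4)}^2 ,
$$
where $J$ ranges over subintervals.

**Lemma 3.** *For all $A,\eta>0$ there is $\delta>0$ with the following property. If, on a compact interval $I$,*
$$
\|u\|_{S^{3/4}}+\|(i\partial_t+\Delta)u\|_{L^2L^{4/3}}\le A,\qquad\|u\|_{L^4L^3}\le\delta,
$$
*then $r(u;I)\le\eta$.*

*Proof.* **Step 1: frequency truncation.** Fix $J\subset I$ and a dyadic $\Lambda\ge1$. Put $w=P_{\le\Lambda}u$ and $\rho=1_J|w|^2$. By (4) and Bernstein's inequality,
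$$
\|w\|_{L^4_{t,x}}\lesssim\Lambda^{1/3}\delta,\qquad\|u\|_{L^4_{t,x}}\lesssim A\Lambda^{-1/4}+\Lambda^{1/3}\delta. \tag{8}
$$
By (3), the norms of $\rho$ in $L^1L^2$, $L^2L^{4/3}$ and $L^\infty L^1$ are $O(A^2)$.

Write $|\nabla|\rho=|\nabla|P_{\le1/\Lambda}\rho+m(|\nabla|)\rho$, where
$$
m(\xi)=\xi\big(\chi(\xi/(4\Lambda))-\chi(\Lambda\xi)\big)\in C_c^\infty(0,\infty).
$$
The first term is $O(A^2\Lambda^{-1})$ in $L^1L^2$. We estimate the contribution of $|u|^2-|w|^2$ by (C2) with $s=\frac12$ and (4). This gives
$$
\Big\|\int_Je^{-it|\nabla|}|\nabla||u|^2dt\Big\|_2\le CA^2\Lambda^{-1/4}+X,\qquad X:=\Big\|\int e^{-it|\nabla|}m(|\nabla|)\rho\,dt\Big\|_2 . \tag{9}
$$
In the remaining steps, constants depend on $A$ and $\Lambda$.

**Step 2: the kernel.** Let $K_\tau$ be the convolution kernel of $e^{-i\tau|\nabla|}m(|\nabla|)^2$. Expanding the square,
$$
X^2=2\Re\int_0^\infty\!\!\int_{\mathbb R}\langle K_\tau*\rho(t+\tau),\rho(t)\rangle\,dt\,d\tau. \tag{10}
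$$
There is a Schwartz function $q$ such that, uniformly in $x$ and $\tau\ge1$,
$$
K_\tau(x)=\tau^{-3/2}q''(|x|-\tau)+O(\tau^{-5/2}). \tag{11}
$$
Indeed, for $|x|\ge\tau/2$ use polar coordinates and the classical expansion
$$
\int_{S^3}e^{iz\cdot\omega}d\omega=|z|^{-3/2}\big(ce^{i|z|}+\bar ce^{-i|z|}\big)+O(|z|^{-5/2}).
$$
The term with $e^{-i|z|}$ contributes a rapidly decaying function of $|x|+\tau$. The term with $e^{i|z|}$ contributes $|x|^{-3/2}k(|x|-\tau)$, where $k(y)=c'\int_0^\infty e^{i\xi y}m(\xi)^2\xi^{3/2}d\xi$. Since $m$ vanishes near $0$, we have $k=q''$ with $q$ Schwartz. Replacing $|x|^{-3/2}$ by $\tau^{-3/2}$ costs $O(\tau^{-5/2})$. For $|x|\le\tau/2$, the main term in (11) decays rapidly in $\tau$, and so does $K_\tau(x)$ by non-stationary phase.

**Step 3: large time separations.** For $T\ge8$ put
$$
W_T(t)=\int_T^{2T}K_\tau*\rho(t+\tau)\,d\tau .
$$
Apply Lemma 2 to a multiple of the translate of $w$ by $(t,x)$. For all $T'\in[T,2T]$, it gives
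$$
\Big|\int_T^{T'}\!\!\int q''(|z|-\tau)\rho(t+\tau,x+z)\,dz\,d\tau\Big|\lesssim T^{1/3}.
$$
Using (11), an integration by parts in $\tau$, and the $L^\infty L^1$ bound on $\rho$, we get
$$
\|W_T\|_{L^\infty_{t,x}}\lesssim T^{-3/2}T^{1/3}+T\cdot T^{-5/2}\lesssim T^{-7/6}.
$$
Also $\|W_T\|_{L^1L^2}\lesssim T\|\rho\|_{L^1L^2}\lesssim T$. Hence
$$
\|W_T\|_{L^2L^4}\le\|W_T\|_{L^1L^2}^{1/2}\|W_T\|_{L^\infty_{t,x}}^{1/2}\lesssim T^{-1/12}.
$$
Since $\rho$ is bounded in $L^2L^{4/3}$, the range $\tau\in[T,2T]$ contributes $O(T^{-1/12})$ to (10).

**Step 4: conclusion.** Let $T_0\ge8$. By (8), the range $\tau\le T_0$ contributes at most $CT_0\|\rho\|_{L^2_{t,x}}^2\lesssim T_0\delta^4$ to (10). Summing Step 3 over $T=2^jT_0$ yields
$$
X^2\lesssim_{A,\Lambda}T_0\delta^4+T_0^{-1/12}.
$$
In view of (8) and (9), it suffices to choose $\Lambda$ large, then $T_0$ large, and then $\delta$ small. ∎

## 4. An a priori bound

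**Proposition 4.** *There is $\varepsilon=\varepsilon(M_0,E_0)>0$ with the following property. For $(u,V)\in\mathcal X$, put*
$$
\mathcal T(u)=\{t:\|u(t)\|_3>\varepsilon\}.
$$
*Then $\|u\|_{S^{3/4}(I)}\lesssim1$ for every compact interval $I$ with $|\mathcal T(u)\cap I|\le\varepsilon$. Moreover, for every interval $I$,*
$$
\|u\|_{D(I)}^2\lesssim1+|\mathcal T(u)\cap I|. \tag{12}
$$

*Proof.* Let $I=[t_0,t_1]$ satisfy $|\mathcal T(u)\cap I|\le\varepsilon$. For $T\in I$ put $I_T=[t_0,T]$ and $r(T)=r(u;I_T)$. By Duhamel's formula,
$$
i\int_\alpha^\beta e^{-it|\nabla|}|\nabla||u|^2dt=e^{-i\beta|\nabla|}V(\beta)-e^{-i\alpha|\nabla|}V(\alpha).
$$
Thus $r$ is continuous, and $r(t_0)=0$.

On $I_T$ we have $V=e^{i(t-t_0)|\nabla|}V(t_0)+R$, where
$$
R(t)=i\int_{t_0}^te^{i(t-t')|\nabla|}|\nabla|\big(1_{I_T}|u|^2\big)(t')\,dt'\qquad(t\in\mathbb R).
$$
The two norms of $R$ in (C1) add up to at most $r(T)$. So (B), (C1) and (6) give
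$$
\|u\|_{S^{3/4}(I_T)}\le C_1+C_1r(T)\|u\|_{S^{3/4}(I_T)},
$$
where $C_1$ depends only on $M_0$ and $E_0$. The left side is finite by (A).

Put $\eta=1/(4C_1)$ and suppose that $r(T)\le2\eta$. Then $\|u\|_{S^{3/4}(I_T)}\le2C_1$. By (3) and (6), on $I_T$ we have
$$
\|(i\partial_t+\Delta)u\|_{L^2L^{4/3}}\le B\|u\|_{L^2L^4}\lesssim1 .
$$
Splitting $I_T$ according to whether $t\in\mathcal T(u)$, we also have
$$
\|u\|_{L^4L^3}^4\le\varepsilon\|u\|_{L^\infty L^3}^4+\varepsilon\|u\|_{L^3_{t,x}}^3\lesssim\varepsilon .
$$
If $\varepsilon$ is small in terms of $M_0$ and $E_0$, Lemma 3 now gives $r(T)\le\eta$. By continuity, $r\le\eta$ on all of $I$, and so $\|u\|_{S^{3/4}(I)}\le2C_1$.

Any compact interval $I$ can be cut into at most $1+|\mathcal T(u)\cap I|/\varepsilon$ intervals of this kind. With (3), this proves (12) for compact $I$. The general case follows by monotone convergence. ∎

## 5. Weak limits and radiation

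Write $(u_n,V_n)\rightharpoonup(u,V)$ if $(u_n,V_n)(t_n)$ converges weakly to $(u,V)(t)$ in $H^1\times L^2$ whenever $t_n\to t\in\mathbb R$.

**Lemma 5.** *Every sequence in $\mathcal X$ has a subsequence with $(u_n,V_n)\rightharpoonup(u,V)\in\mathcal X$. Along it,*
$$
\mathcal M(u)\le\liminf\mathcal M(u_n),\qquad\mathcal E(u,V)\le\liminf\mathcal E(u_n,V_n).
$$
*If in addition $(\mathcal M+\mathcal E)(u_n,V_n)\to(\mathcal M+\mathcal E)(u,V)$, then $(u_n,V_n)(0)\to(u,V)(0)$ strongly in $H^1\times L^2$.*

*Proof.* **The limit.** By (1) and (6), the sequence is bounded in $L^\infty(H^1\times L^2)$ and uniformly Lipschitz in time with values in $H^{-1}\times H^{-1}$. The Arzelà–Ascoli argument gives a subsequence with a limit $(u,V)$ obeying the same bounds. By Rellich's theorem, $u_n(t)\to u(t)$ in $L^2_{\rm loc}$ for each $t$. Hence $\Re(V_n)u_n$ and $|u_n|^2$ converge at each time to $\Re(V)u$ and $|u|^2$, weakly in $L^{4/3}$ and $L^2$ respectively. By dominated convergence in Duhamel's formula, $(u,V)$ solves (1).

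**Mass and energy.** Write $(f,g)=(u,V)(0)$ and $(u_n,V_n)(0)=(f+a_n,g+b_n)$. We claim that
$$
\begin{aligned}
\mathcal M(u_n)&=\mathcal M(f)+\mathcal M(a_n)+o(1),\\
\mathcal E(u_n,V_n)&=\mathcal E(f,g)+\mathcal E(a_n,b_n)+o(1).
\end{aligned}
$$
The quadratic terms split by weak convergence. The cubic cross terms are multiples of
$$
\int\Re(b_n)|f|^2,\qquad\int\Re(g)|a_n|^2,\qquad\int\Re(g+b_n)\Re(\bar fa_n).
$$
Both $b_n$ and $|a_n|^2$ tend weakly to $0$ in $L^2$, so the first two tend to $0$. So does the third, since $\|fa_n\|_2^2=\int|f|^2|a_n|^2\to0$. This proves the claim.

The splitting of $\|V_n(0)\|_2^2$ also gives $\limsup\|b_n\|_2\le B<\kappa$. By (5), for large $n$,
$$
\mathcal E(a_n,b_n)\gtrsim\|\nabla a_n\|_2^2+\|b_n\|_2^2 .
$$
This proves the two inequalities and the assertion on strong convergence, with the mass and energy of $(u,V)$ evaluated at $t=0$. In particular, (A) gives a solution in $\mathcal X$ with data $(f,g)$.

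**Identification.** It remains to check that $(u,V)$ lies in the uniqueness class of (A). On any $I=[t_0,t_0+\varepsilon]$, Proposition 4 bounds $u_n$ in $S^{3/4}(I)$. Hence $u_n$ is bounded in $D(I)$. By (C2), $V_n-e^{i(t-t_0)|\nabla|}V_n(t_0)$ is bounded in $H^{1/4}$ uniformly on $I$. The limit inherits both bounds. Interpolating with continuity in $H^{-1}$ gives $(u,V)\in C(\mathbb R;H^{3/4}\times L^2)$, as required. ∎

The *translate* of $(u,V)$ by $(s,y)$ is $(u,V)(\cdot+s,\cdot+y)$. The next lemma replaces the profile decomposition and the stability theory.

**Lemma 6.** *For $(u,V)\in\mathcal X$, the weak $L^2$ limits $u^\pm$ of $e^{-it\Delta}u(t)$ as $t\to\pm\infty$ exist. They have the following properties.*

*(a) If $(u_n,V_n)\rightharpoonup(u,V)$ in $\mathcal X$, then $u_n^\pm\to u^\pm$ weakly in $L^2$.*

*(b) For the translate by $(s,y)$, the limits are $(e^{is\Delta}u^\pm)(\cdot+y)$.*

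*(c) If $\|u\|_{D([0,\infty))}<\infty$, then $\|u^+\|_2=\|u(0)\|_2$. The same holds for $(-\infty,0]$ and $u^-$.*

*Proof.* For a Schwartz function $h$, the dispersive estimate gives
$$
\Big|\frac d{dt}\langle u(t),e^{it\Delta}h\rangle\Big|\le\|V(t)\|_2\|u(t)\|_2\|e^{it\Delta}h\|_\infty\lesssim t^{-2}\|h\|_1 .
$$
Since $u$ is bounded in $L^2$, the limits exist and $\|u^\pm\|_2\le\|u(0)\|_2$. Moreover, uniformly on $\mathcal X$,
$$
|\langle e^{-it\Delta}u(t)-u^\pm,h\rangle|\lesssim|t|^{-1}\|h\|_1\qquad(\pm t>0). \tag{13}
$$

In (a), it follows from (13) that $\limsup_n|\langle u_n^\pm-u^\pm,h\rangle|\lesssim|t|^{-1}\|h\|_1$, and we let $t\to\pm\infty$. Part (b) is immediate. In (c) we have $\Re(V)u\in L^2([0,\infty);L^{4/3})$. By the dual endpoint Strichartz estimate, $e^{-it\Delta}u(t)$ then converges strongly in $L^2$, and conservation of mass gives the claim. ∎

## 6. Proof of Theorem 1

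Define the set of *non-radiating solutions*
$$
\mathcal K=\{(u,V)\in\mathcal X:\ u\ne0,\ u^+=u^-=0\}.
$$
By Lemma 6(b) and (c), $\mathcal K$ is translation invariant, and **every element of $\mathcal K$ has infinite $D$-norm on every half-line**.

Let $\square=[0,1]^4$. For $f\in H^1$, choose $y(f)\in\mathbb Z^4$ maximising $\|f\|_{L^2(y+\square)}$. Hölder's and Sobolev's inequalities on each cube give
$$
\|f\|_3^3\le\sum_{y\in\mathbb Z^4}\|f\|_{L^2(y+\square)}\|f\|_{L^4(y+\square)}^2\lesssim\|f\|_{L^2(y(f)+\square)}\|f\|_{H^1}^2 . \tag{14}
$$

**Lemma 7.** *Let $(u_n,V_n)\in\mathcal X$.*

*(a) Suppose that times $t_n$ satisfy*
$$
\inf_n\|u_n(t_n)\|_3>0,\qquad\|e^{it_n\Delta}u_n^+\|_3+\|e^{it_n\Delta}u_n^-\|_3\to0 .
$$
*Then a subsequence of the translates by $(t_n,y(u_n(t_n)))$ converges weakly to an element of $\mathcal K$.*

*(b) If $\|u_n\|_{D(\mathbb R)}\to\infty$, where the value $\infty$ is allowed, then such times exist for all large $n$.*

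*Proof.* (a) Lemma 5 gives a weak limit $(u,V)\in\mathcal X$ along a subsequence. By (6), (14) and Rellich's theorem, $\|u(0)\|_{L^2(\square)}>0$. By Lemma 6(a) and (b), $u^\pm=0$.

(b) By (12), $|\mathcal T(u_n)|\to\infty$. By the free Strichartz estimate,
$$
\int_{\mathbb R}\|e^{it\Delta}u_n^+\|_3^3+\|e^{it\Delta}u_n^-\|_3^3\,dt\lesssim1 .
$$
So there are $t_n\in\mathcal T(u_n)$ at which the integrand tends to $0$. ∎

Now suppose that the scattering conjecture fails. By (A), some solution with data satisfying (2) has infinite $D(\mathbb R)$-norm. Choose $M_0$ and $E_0<\kappa^2/4$ so that it belongs to $\mathcal X$. Lemma 7, applied to the constant sequence, shows that $\mathcal K\neq\emptyset$.

**Step 1: a minimiser.** Let $\sigma=\inf_{\mathcal K}(\mathcal M+\mathcal E)\geq 0$. Every term of a minimising sequence has infinite $D(\mathbb R)$-norm. By Lemma 7, translates of a subsequence converge weakly to some $(\psi,\phi)\in\mathcal K$. By Lemma 5, this solution attains $\sigma$.

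Put $M_c=\mathcal M(\psi)\le M_0$ and $E_c=\mathcal E(\psi,\phi)\le E_0$. Both are positive, by $\psi\ne0$, (5) and (6). Since $(\psi,\phi)\in\mathcal K$, its $D$-norm is infinite on both half-lines. In particular, $L(M_c,E_c)=\infty$.

**Step 2: $(M_c,E_c)$ is a threshold.** Suppose that $L(M_c-\eta,E_c)$ or $L(M_c,E_c-\eta)$ is infinite for some $\eta>0$. Then $\mathcal X$ contains a sequence with $\mathcal M+\mathcal E\le\sigma-\eta$ and diverging $D(\mathbb R)$-norms. Lemmas 7 and 5 produce an element of $\mathcal K$ with $\mathcal M+\mathcal E\le\sigma-\eta$. This contradicts the definition of $\sigma$.

**Step 3: $\inf_t\|\psi(t)\|_3>0$.** Put $x(t)=y(\psi(t))$. Suppose that $\|\psi(t_n)\|_3\to0$ for some sequence $t_n$. By (12), $\mathcal T(\psi)$ meets $[t_n,\infty)$. So for large $n$ there is a first time $s_n>t_n$ with $\|\psi(s_n)\|_3=\varepsilon$.

Since $\psi^\pm=0$, Lemma 7(a) applies at the times $s_n$. Along a subsequence, the translates by $(s_n,x(s_n))$ converge weakly to some $(u,V)\in\mathcal K$, and $s_n-t_n\to\tau\in[0,\infty]$.

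- If $\tau<\infty$, then $u(-\tau)$ is the weak limit of $\psi(t_n,\cdot+x(s_n))$, which is $0$. Conservation of mass gives $u=0$.
- If $\tau=\infty$, then $\|u(t)\|_3\le\varepsilon$ for all $t\le0$. So (12) gives $\|u\|_{D((-\infty,0])}<\infty$.

Both cases contradict $(u,V)\in\mathcal K$.

**Step 4: precompactness.** Let $t_n$ be any sequence of times. By Step 3 and Lemma 7(a), a subsequence of the translates of $(\psi,\phi)$ by $(t_n,x(t_n))$ converges weakly to some $(u,V)\in\mathcal K$. Each translate has $\mathcal M+\mathcal E=\sigma$. The limit has $\mathcal M+\mathcal E\le\sigma$ by Lemma 5, and $\mathcal M+\mathcal E\ge\sigma$ because it lies in $\mathcal K$. By the last assertion of Lemma 5, $(\psi,\phi)(t_n,\cdot+x(t_n))$ converges strongly in $H^1\times L^2$ along this subsequence. This proves Theorem 1. ∎
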